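# On the Einstein operator with Dirichlet boundary conditions and its determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linearized Einstein operator in de Donder gauge on a compact Einstein manifold of dimension $d\ge3$ when the induced metric on the boundary is kept fixed. This boundary condition is nowhere elliptic, and it has been an open question when the corresponding one-loop determinant exists. We prove that the spectrum is discrete if and only if the Brown–York tensor of the boundary is definite. In this case the zeta function is meromorphic and regular at the origin, so the determinant exists. The heat trace exists if and only if the Brown–York tensor is positive definite, and the eigenvalues then obey a Weyl law with exponent $d-1$ instead of $d/2$. The proofs use a transformation of the Weyl function which Behrndt and Holzmann applied to Dirac operators with critical shell interactions.

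## 1. Introduction

In Euclidean gravity it is customary to prescribe the induced metric on the boundary of space-time, for instance in the thermodynamics of black holes [GH, Y]. The first quantum correction to the action is then given by the determinant of the gauge fixed linearized Einstein operator. From the mathematical side this operator is of interest because it is not covered by the theory of elliptic boundary problems, on which the usual definition of determinants rests.

The gauge invariant form of the boundary condition goes back to A. Barvinsky [Ba]. I. Avramidi and G. Esposito [AE] found that it is not strongly elliptic, and that the diagonal of the flat model heat kernel is not integrable up to the boundary. M. Anderson [An] showed that the failure of ellipticity is caused by the constraint equations. Nevertheless, G. Esposito, G. Fucci, A. Kamenshchik, and K. Kirsten [EFKK] found by separation of variables that on the Euclidean four-ball the zeta function is regular at zero, owing to an unexpected cancellation. E. Witten [W] pointed out that the problem behaves better when the extrinsic curvature satisfies a definiteness condition, which raises the question whether perturbation theory makes sense in that case. Such a condition is also the hypothesis of the well-posedness theory of Z. An and M. Anderson [AA].

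To state the problem, let $(\Omega,g)$ be a smooth compact Riemannian manifold of dimension $d=n+1\ge3$ with $\operatorname{Ric}=\Lambda g$ and nonempty boundary $\Sigma$. Let $\nu$ be the outer unit normal and $K=\nabla\nu|_{T\Sigma}$ the second fundamental form. The Brown–York tensor is
$$\Pi=(\operatorname{tr}K)\,g_\Sigma-K .$$
For complex symmetric two-tensors $h$ put
$$Lh=\nabla^*\nabla h-2\mathring Rh,\qquad Gh=h-\tfrac12(\operatorname{tr}h)g,$$
where $\mathring R$ is the usual action of the curvature tensor, with $\mathring Rg=\operatorname{Ric}$. The gauge fixed second variation of the action is a multiple of $[Lh,h]$, where $[h,k]=(Gh,k)_\Omega$ is the indefinite DeWitt form. The Dirichlet boundary condition of gravity is
$$h^T=0\quad\text{and}\quad \operatorname{div}Gh=0\qquad\text{on }\Sigma, \tag{1.1}$$
where $h^T$ is the restriction of $h$ to $T\Sigma$. Let $A$ be the realization of $L$ on all $h\in L^2$ with $Lh\in L^2$ which satisfy (1.1); see Definition 5.1.

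For comparison, let $A_0$ be the realization with the condition $h|_\Sigma=0$, which is elliptic but not gauge invariant. The following facts are classical [Se, Gr].

**Theorem 1.1.** *The operator $A_0$ is self-adjoint on $H^2\cap H^1_0$ and has compact resolvent. Its eigenvalue counting function grows like $t^{d/2}$, and its zeta function is meromorphic and regular at zero.*

To our knowledge, the eigenvalue distribution and the zeta function of $A$ have been treated only in examples with separated variables. Our main result covers all smooth compact Einstein backgrounds; it combines Theorems 5.2, 5.3, 5.5, and 5.6.

**Theorem 1.2.** *The operator $A$ is self-adjoint with respect to the DeWitt form, has nonempty resolvent set, and is the closure of its restriction to $H^2$. Moreover:*

(i) *If $\Pi$ is definite at every point of $\Sigma$, then $A$ has compact resolvent. Otherwise $A$ has nonempty essential spectrum.*

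(ii) *If $\Pi$ is definite at every point, then the root vectors of $A$ are smooth and complete. The zeta function $\zeta_A$ is meromorphic in $\mathbb C$ and regular at zero, so that $\det'A=e^{-\zeta_A'(0)}$ exists.*

(iii) *The operator $-A$ generates a semigroup of trace class operators if and only if $\Pi$ is positive definite everywhere. In this case*
$$\#\{j:|\lambda_j|\le t\}\sim c_\Pi t^{\,n},\qquad c_\Pi=\frac1{n(4\pi)^n}\int_{S^*\Sigma}\Pi(\xi,\xi)^{-n}. \tag{1.2}$$

The ghost operator carries the ordinary Dirichlet condition and has a classical determinant. Hence (ii) answers the above question at one loop. We do not treat higher loops or the choice of contour for the conformal factor. We also claim no novelty for the finite dimensionality of kernel and cokernel under a definiteness condition; cf. [W, AA].

The method comes from the work of J. Behrndt and M. Holzmann [BH] on critical $\delta$-shell interactions. They impose the degenerate condition on the maximal domain, with traces in $H^{-1/2}$. An exact identity shows that the degenerate part of the Weyl function gains one derivative. Multiplication on both sides by an operator of order $\frac12$ then yields a self-adjoint operator in $L^2(\Sigma)$ which carries the new spectrum.

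Here diffeomorphism invariance supplies the identity, and the resulting operator has principal symbol $2\Pi(\xi,\xi)/|\xi|$. Curvature plays a similar role for indefinite Laplacians [CPP] and for critical shells [BP], where a Schur complement is used as well. The determinant needs a further argument, since the two scales $|\xi|\sim|\lambda|^{1/2}$ and $|\xi|\sim|\lambda|$ produce logarithms in the resolvent trace. We compute these logarithms and show that the one which would give a pole of $\zeta_A$ at zero is absent.

Section 2 contains the abstract results on operators with a parameter. Section 3 collects facts about $A_0$ and the maximal operator, and Section 4 studies the Weyl function. The main results are proved in Section 5.

**Notations.** Vectors and covectors are identified by the metric. A prime on an operator family denotes $\partial_\lambda$. Eigenvalues are counted with algebraic multiplicity, and $\sigma_{\rm ess}(A)$ is the set of $z$ for which $A-z$ is not Fredholm. A *sector* is a set $\{re^{i\alpha}:r\ge0,\ \alpha_1\le\alpha\le\alpha_2\}$ with $0<\alpha_1<\alpha_2<2\pi$. We put
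$$w=|\xi|+|\lambda|^{1/2},\qquad \kappa=(|\xi|^2-\lambda)^{1/2},\quad \operatorname{Re}\kappa>0 .$$

## 2. Pseudodifferential operators with a parameter

In this section $\Sigma$ is any closed Riemannian manifold of dimension $n\ge2$. We first recall the standard calculus; see [Sh, §9] and [Gr].

A *homogeneous symbol of degree $m$* satisfies $p(x,t\xi,t^2\lambda)=t^mp(x,\xi,\lambda)$ for $t>0$. It is required to be holomorphic in $\lambda$, and smooth for $(\xi,\lambda)\ne0$ with $\lambda$ in any sector. A symbol has *order $m$ with parameter* if
$$|\partial_x^\alpha\partial_\xi^\beta p|\le C_{\alpha\beta}\,w^{m-|\beta|}. \tag{2.1}$$
The class $\Psi^m_\lambda$ consists of operator families which are defined and holomorphic for large $\lambda$ in each sector. Their local symbols have expansions $\sum_{j\ge0}p_{m-j}$ into homogeneous symbols, with remainders measured by (2.1). Off the diagonal their kernels are smooth and $O(|\lambda|^{-\infty})$. We use the following properties.

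**(P1)** Under composition, orders add and principal symbols multiply. A family in $\Psi_\lambda^m$ with invertible principal symbol has an inverse in $\Psi^{-m}_\lambda$. By Cauchy's estimates, $\partial_\lambda\Psi_\lambda^m\subset\Psi^{m-2}_\lambda$.

**(P2)** Put $\|f\|_{s,\lambda}=\|(|\lambda|+\nabla^*\nabla)^{s/2}f\|_\Sigma$. A family of order $m$ is uniformly bounded from $\|\cdot\|_{s,\lambda}$ to $\|\cdot\|_{s-m,\lambda}$. If $m\le0$, its norm in $H^s$ is $O(|\lambda|^{m/2})$. If $m\le-n-1$, its trace norm is $O(|\lambda|^{(m+n+1)/2})$. These bounds need only (2.1).

**(P3)** If $X\in\Psi^m_\lambda$ and $m<-n$, then $\operatorname{Tr}X\sim\sum_{j\ge0}c_j(-\lambda)^{(m+n-j)/2}$.

**(P4)** For fixed $\lambda$, a family $X\in\Psi_\lambda^m$ is a classical operator. Its symbol expansion is obtained by expanding each $p_{m-j}$ in powers of $\lambda$ at $\lambda=0$. Hence its noncommutative residue $\operatorname{res}X(\lambda)$ is a polynomial in $\lambda$ of degree at most $(m+n)/2$.

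Recall that $\operatorname{res}$ is $(2\pi)^{-n}$ times the integral over $S^*\Sigma$ of the term of degree $-n$ in the symbol. It vanishes on commutators [Wo].

We also need a substitute for derivatives of $\log\det$. Consider holomorphic families $X$ of classical operators such that, for some $m$ and all $k$, the operator $X^{(k)}(\lambda)$ has order at most $m-k$ for each fixed $\lambda$. If $X$ and $X^{-1}$ are of this kind, put
$$\tau_N(X)=\operatorname{Tr}\partial_\lambda^{N-1}(X^{-1}X')$$
for large $N$. The Leibniz rule and the cyclicity of the trace give, for large $N$,
$$\tau_N(XY)=\tau_N(X)+\tau_N(Y). \tag{2.2}$$

For the rest of this section let $\Theta\in\Psi^1_\lambda$ act on scalar functions and satisfy $\Theta(\lambda)^*=\Theta(\bar\lambda)$ formally. Let $\theta(x,\xi,\lambda)$ be its principal symbol. Then $b(x,\xi)=\theta(x,\xi,0)$ is real. We call a sector *admissible* if it meets $\mathbb R$ only at zero. If $b>0$ for all $\xi\neq0$, we call every sector admissible.

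Fix $\lambda_0<0$ such that $\Theta(\lambda)$ is defined and $\|\Theta'(\lambda)\|\le\frac12$ for $\lambda\le\lambda_0$. Let $\Theta_0$ be $\Theta(\lambda_0)$ on its maximal domain in $L^2(\Sigma)$.

**Lemma 2.1.** *The operator $\Theta_0$ is self-adjoint, and $\Theta(\lambda)-\Theta(\lambda_0)$ has order $-1$ for each $\lambda$. Let $s\ge0$. For large $\lambda$ in an admissible sector, $\Theta(\lambda)-\lambda$ maps its maximal domain in $H^s$ bijectively onto $H^s$, and the inverse has norm $O(|\lambda|^{-1})$ in $H^s$.*

*Proof.* By Friedrichs' lemma the minimal and maximal realizations of a first order operator coincide [T, Chapter II, §7]. Thus $\Theta_0$ is self-adjoint. If $b>0$, it is bounded below by Gårding's inequality. Hence $\|(\Theta_0-\lambda)^{-1}\|=O(|\lambda|^{-1})$ in admissible sectors.

Since $\Theta'\in\Psi_\lambda^{-1}$, the difference $\Theta(\lambda)-\Theta(\lambda_0)$ has order $-1$. Integration along the negative axis and a circular arc shows that its norm in $H^s$ is $O(|\lambda|^{1/2})$. Conjugation with $(1-\Delta_\Sigma)^{s/2}$ changes $\Theta(\lambda_0)$ by a bounded operator. A Neumann series now gives the claim. ∎

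The following theorem is the analytic core of the paper. Note that the second sum in (2.3) starts at $j=1$.

**Theorem 2.2.** *Assume that $b(x,\xi)\ne0$ for $\xi\neq0$, and let $N>n$. As $\lambda\to\infty$ in an admissible sector, $\tau_N(\Theta-\lambda)$ has an asymptotic expansion*
$$\sum_{j\ge0}a_j(-\lambda)^{n-N-j/2}+\sum_{j\ge1}\tilde a_j(-\lambda)^{-N-j}\log(-\lambda). \tag{2.3}$$
*Its first term is $-(N-1)!\,(2\pi)^{-n}\int_{T^*\Sigma}(b-\lambda)^{-N}$.*

*Proof.* The proof has four steps.

*Step 1: a parametrix.* From $|\theta'|\le C|\lambda|^{-1/2}$ we get $|\theta-b|\le C|\lambda|^{1/2}$. Admissibility gives $|b-\lambda|\ge c(|\xi|+|\lambda|)$. Hence, for large $\lambda$,
$$r:=(\theta-\lambda)^{-1}=(b-\lambda)^{-1}\big(1+O(|\lambda|^{-1/2})\big),\qquad |r|\le C(|\xi|+|\lambda|)^{-1}. \tag{2.4}$$

Call $pr^l$ *elementary of order $m$* if $l\ge0$ and $p$ is homogeneous of integer degree $m+l$. Derivatives of elementary symbols are sums of elementary symbols. The derivative $\partial_x$ preserves the order, while $\partial_\xi$ and $\partial_\lambda$ lower it by at least one. In particular, elementary symbols satisfy (2.1).

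Define $\mathcal E^m$ like $\Psi_\lambda^m$, on admissible sectors, with finite sums of elementary symbols in place of homogeneous ones. The formulas for composition and change of coordinates show that these classes are well defined and that $\mathcal E^m\mathcal E^{m'}\subset\mathcal E^{m+m'}$.

Take a partition of unity $\chi_i$ subordinate to charts, and cutoffs $\tilde\chi_i$ in these charts with $\tilde\chi_i\chi_i=\chi_i$. Put $Y=\sum_i\tilde\chi_i\operatorname{Op}(r)\chi_i$. Computing the $i$th term in the $i$th chart, we find $(\Theta-\lambda)Y=1-Y_1$ with $Y_1\in\mathcal E^{-1}$. Thus, for every $q$,
$$(\Theta-\lambda)^{-1}=Y\sum_{j<q}Y_1^j+(\Theta-\lambda)^{-1}Y_1^q .$$
By (P2), Lemma 2.1, and Cauchy's estimates, the last term and its $\lambda$-derivatives have trace norm $O(|\lambda|^{(n+1-q)/2})$.

Up to errors of this kind, the operator
$$X=(\Theta-\lambda)^{-1}(\Theta'-1)$$
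therefore has local symbols $e_{-1}+e_{-2}+\cdots$. Here $e_{-1}=-r$, and $e_m$ is a finite sum of elementary symbols of order $m$. Consequently
$$\tau_N(\Theta-\lambda)\sim(2\pi)^{-n}\sum_i\sum_{m\le-1}\iint\chi_i(x)\,\partial_\lambda^{N-1}e_m\,d\xi\,dx, \tag{2.5}$$
where the error is smaller than any prescribed power of $|\lambda|$ once enough terms are taken.

*Step 2: the first term.* We have
$$|pr^l|\le Cw^{\deg p}(|\xi|+|\lambda|)^{-l}.$$
Since $|\xi|+|\lambda|\le Cw^2$, each $\lambda$-derivative improves this bound by the factor $(|\xi|+|\lambda|)^{-1}$. For $m\le-2$ it follows that
$$|\partial_\lambda^{N-1}e_m|\le C|\lambda|^{-1/2}|\xi|^{-1}(|\xi|+|\lambda|)^{1-N}.$$
As $2\le n<N$, the integral of the right side is $O(|\lambda|^{n-N-1/2})$. Moreover, $r'=(1-\theta')r^2$ and (2.4) give
$$\partial_\lambda^{N-1}r=(N-1)!\,(b-\lambda)^{-N}+O\big(|\lambda|^{-1/2}(|\xi|+|\lambda|)^{-N}\big).$$
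This yields the asserted first term, with error $O(|\lambda|^{n-N-1/2})$.

*Step 3: expansion of one integral.* The integrands in (2.5) are sums of elementary symbols $e=pr^l$ of order $m<-n$. Suppress $x$ and write
$$\varepsilon=|\lambda|^{-1/2},\quad \omega=\frac\lambda{|\lambda|},\quad \vartheta=\frac\xi{|\xi|},\quad u=\frac{|\lambda|^{1/2}}{|\xi|},\quad v=\frac{|\xi|}{|\lambda|}.$$
Then $uv=\varepsilon$ and $u^2v=|\xi|^{-1}$. We split $\int e\,d\xi$ into three parts.

The region $|\xi|\le|\lambda|^{1/2}$ contributes
$$\varepsilon^{l-m-n}\int_{|\eta|\le1}p(\eta,\omega)\big(\varepsilon\theta(\eta,\omega)-\omega\big)^{-l}d\eta .$$
The region $|\xi|\ge|\lambda|$ contributes
$$\varepsilon^{-2(m+n)}\int\!\!\int_0^1t^{-m-n-1}p(\vartheta,\omega\varepsilon^2t^2)\big(\theta(\vartheta,\omega\varepsilon^2t^2)-\omega t\big)^{-l}dt\,d\vartheta .$$
Both integrals are smooth in $\varepsilon$ up to $\varepsilon=0$, so these parts have expansions in integer powers of $\varepsilon$.

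In the remaining region,
$$e=(u^2v)^{-m}v^lF(u,v),\qquad F(u,v)=p(\vartheta,\omega u^2)\big(v\,\theta(\vartheta,\omega u^2)-\omega\big)^{-l}. \tag{2.6}$$
By admissibility $F$ is smooth near $\{uv=0\}$ in $[0,1]^2$. This region contributes the integral of $|\xi|^ne$ against $d\vartheta\,du/u$ over $\varepsilon\le u\le1$, with $v=\varepsilon/u$. Taylor's formula gives
$$F=\sum_{i<q}u^iF_i(v)+\sum_{k<q}v^k\tilde F_k(u)+O(u^qv^q)$$
with smooth $F_i,\tilde F_k$. Each term leads to a power of $\varepsilon$ times an integral $\int_\varepsilon^1t^jf(t)\,dt$ with $j\in\mathbb Z$ and smooth $f$. Expanding $f$ at zero, we obtain an expansion in the functions $\varepsilon^j$ and $\varepsilon^j\log\varepsilon$, uniformly in $x$ and $\omega$. This is a simple case of the singular asymptotics lemma [BS].

Logarithms arise exactly from the monomials $u^iv^i$ in the expansion of $|\xi|^ne$ at $u=v=0$, and such a monomial gives $\varepsilon^i\log(1/\varepsilon)$. Let $\hat e$ be the formal series obtained from (2.6) by expanding $F$ at $(0,0)$. Equivalently, replace $r$ by $-\sum_k\theta^k\lambda^{-k-1}$ and expand $p$ and $\theta$ in powers of $\lambda$. Thus $\hat e$ is a series of terms $c(x,\xi)\lambda^j$ with $j\in\mathbb Z$ and $c$ homogeneous in $\xi$. We have shown that the coefficient of $\log(1/\varepsilon)$ is the integral over $|\xi|=1$ of the terms of $\hat e$ of degree $-n$ in $\xi$.

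*Step 4: the logarithms.* The map $e\mapsto\hat e$ respects sums, products, and derivatives. If a finite sum $e$ of elementary symbols is $O(w^{-q})$, then $\hat e$ is divisible by $(u^2v)^q$. Hence the map extends to full symbol expansions and respects the composition formula. On families in $\Psi^m_\lambda$ of integer order it gives the expansion in (P4).

Step 1 now yields $(\hat\Theta-\lambda)\hat X=\hat\Theta'-1$, where products are compositions of symbols. Since $\lambda^{-1}\hat\Theta$ is divisible by $v$, the geometric series converges formally, and
$$\hat X=-\sum_{k\ge0}\lambda^{-k-1}\hat\Theta^k(\hat\Theta'-1).$$
By Step 3, the coefficient of $\log(1/\varepsilon)$ in (2.5) is
$$-\partial_\lambda^{N-1}\sum_{k\ge0}\lambda^{-k-1}\big(\operatorname{res}(\Theta^k\Theta')-\operatorname{res}\Theta^k\big)
=-\partial_\lambda^{N}\sum_{k\ge1}\frac{\operatorname{res}\Theta^k}{k\lambda^k}. \tag{2.7}$$
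Here we used $\operatorname{res}1=0$ and $\partial_\lambda\operatorname{res}\Theta^k=k\operatorname{res}(\Theta^{k-1}\Theta')$.

By (P4), $\lambda^{-k}\operatorname{res}\Theta^k$ is a Laurent polynomial whose exponents are at most $(n-k)/2<N$. The derivative $\partial_\lambda^N$ removes all its nonnegative powers. Thus (2.7) contains only the powers $\lambda^{-N-j}$ with $j\ge1$.

Finally, replace $\log(1/\varepsilon)$ by $\frac12\log(-\lambda)$. This changes only the terms $a(\omega)|\lambda|^{j/2}$ without logarithm. Inductively, each such term is a locally uniform limit of holomorphic functions $t^{-j/2}f(t\lambda)$, where $f$ is the remainder after the preceding terms. It is therefore a multiple of $(-\lambda)^{j/2}$. This proves (2.3). ∎

## 3. The reference operator and the maximal Einstein operator

In this section we recall standard facts on elliptic boundary problems [LM, Se, Gr] and two identities on Einstein manifolds. Put $R_0(\lambda)=(A_0-\lambda)^{-1}$, and let $L_{\max}$ be $L$ on $\{h\in L^2:Lh\in L^2\}$.

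The traces $h|_\Sigma$ and $\nabla_\nu h|_\Sigma$ extend continuously to maps from $\operatorname{dom}L_{\max}$ to $H^{-1/2}(\Sigma)$ and $H^{-3/2}(\Sigma)$, respectively. For $\lambda\in\rho(A_0)$ one has
$$\operatorname{dom}L_{\max}=\operatorname{dom}A_0\dotplus\ker(L_{\max}-\lambda).$$
For $s\ge0$ the first trace maps $\ker(L_{\max}-\lambda)\cap H^s(\Omega)$ isomorphically onto $H^{s-1/2}(\Sigma)$. Its inverse is the Poisson operator $\mathcal P(\lambda)$, which is the adjoint of $F\mapsto-\nabla_\nu R_0(\bar\lambda)F|_\Sigma$.

For large $\lambda$ in a sector, $\|R_0F\|_{H^2}+|\lambda|\|R_0F\|\le C\|F\|$. The trace theorem and duality give
$$\|\nabla_\nu R_0(\lambda)F\|_{1/2,\lambda}\le C\|F\|_\Omega,\qquad \|\mathcal P(\lambda)\psi\|_\Omega\le C\|\psi\|_{-1/2,\lambda}. \tag{3.1}$$

The Dirichlet-to-Neumann map $\nabla_\nu\mathcal P(\lambda)$ belongs to $\Psi^1_\lambda$ and has the scalar principal symbol $\kappa$; see also [BFK]. Its homogeneous symbols are polynomials in $\xi$ and $\kappa^{\pm1}$. For $N>d/2$,
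$$\operatorname{Tr}R_0(\lambda)^N\sim\sum_{j\ge0}c_j(-\lambda)^{(d-j)/2-N}. \tag{3.2}$$

The same facts hold for the ghost operator $P=\nabla^*\nabla-\Lambda$ on one-forms. Let $\delta^*X$ be the symmetric part of $\nabla X$. Since $g$ is Einstein, $G$ commutes with $L$, and
$$L\delta^*=\delta^*P,\qquad \operatorname{div}G\delta^*=-\tfrac12P; \tag{3.3}$$
see [Be, An]. These identities express diffeomorphism invariance. The bundle map $G$ is parallel and self-adjoint, and it is invertible because $d\geq3$.

## 4. Boundary mappings and the Weyl function

In this section we reduce (1.1) to a scalar family of the type studied in Section 2. Let $T$ be the restriction of $L_{\max}$ to tensors with $h^T=0$. For $h\in\operatorname{dom}T$ there is a unique covector field $\varphi=a+f\nu$ along $\Sigma$, with $a$ tangential, such that
$$h|_\Sigma=\nu\otimes\varphi+\varphi\otimes\nu .$$
We write $\varphi=(a,f)$ and define
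$$\Gamma_0h=\varphi,\qquad \Gamma_1h=(\nabla_\nu Gh)(\nu,\cdot)+S\varphi,$$
where
$$S(a,f)=\big(-d_\Sigma f+(\operatorname{tr}K+K)a,\ \operatorname{div}_\Sigma a+2(\operatorname{tr}K)f\big).$$
Thus $\Gamma_0h\in H^{-1/2}(\Sigma)$ and $\Gamma_1h\in H^{-3/2}(\Sigma)$.

**Lemma 4.1.** *For $h,k\in H^2\cap\operatorname{dom}T$ one has $\Gamma_1h=(\operatorname{div}Gh)|_\Sigma$ and*
$$[Lh,k]-[h,Lk]=2(\Gamma_0h,\Gamma_1k)_\Sigma-2(\Gamma_1h,\Gamma_0k)_\Sigma .$$

*Proof.* On $\Sigma$ we have $Gh=\nu\otimes\varphi+\varphi\otimes\nu-fg$. For an orthonormal tangent frame $e_i$ this gives
$$\sum_i(\nabla_{e_i}Gh)(e_i,\cdot)=(\operatorname{tr}K)\varphi+(\operatorname{div}_\Sigma a+f\operatorname{tr}K)\nu+Ka-d_\Sigma f=S\varphi,$$
which proves the first claim. By Green's formula,
$$[Lh,k]-[h,Lk]=(h,\nabla_\nu Gk)_\Sigma-(\nabla_\nu Gh,k)_\Sigma .$$
Here $(\nabla_\nu Gh,k)_\Sigma=2(\Gamma_1h-S\Gamma_0h,\Gamma_0k)_\Sigma$, and similarly for the other term. Since $S$ is formally symmetric, the second claim follows. ∎

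The $\gamma$-field and the Weyl function are
$$\gamma(\lambda)\varphi=\mathcal P(\lambda)(\nu\otimes\varphi+\varphi\otimes\nu),\qquad M(\lambda)=\Gamma_1\gamma(\lambda).$$
By Section 3 and Lemma 4.1,
$$\gamma'=R_0\gamma,\qquad M'=\Gamma_1R_0\gamma,\qquad M(\lambda)^*=M(\bar\lambda). \tag{4.1}$$
Moreover $M\in\Psi^1_\lambda$. With respect to the splitting $\varphi=(a,f)$, the principal symbol of $M=(M_{jk})$ is
$$\begin{pmatrix}\kappa I&-i\xi\\ i\xi^\top&\kappa\end{pmatrix}.$$
Its determinant is $-\lambda\kappa^{n-1}$. This vanishes at $\lambda=0$ for every $\xi$, which is the failure of ellipticity.

By (P1), $M_{11}$ is invertible for large $\lambda$. Put
$$U=\begin{pmatrix}-M_{11}^{-1}M_{12}\\1\end{pmatrix},\qquad V=\big(-M_{21}M_{11}^{-1},\ 1\big),\qquad W=M_{22}-M_{21}M_{11}^{-1}M_{12}.$$
Then $U,V\in\Psi^0_\lambda$, the family $W\in\Psi_\lambda^1$ has principal symbol $-\lambda/\kappa$, and
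$$MU=\begin{pmatrix}0\\W\end{pmatrix},\qquad VM=(0,\ W). \tag{4.2}$$

Choose a scalar family $\iota\in\Psi_\lambda^{1/2}$ with principal symbol $\kappa^{1/2}$ and $\iota(\lambda)^*=\iota(\bar\lambda)$, for instance $(-\Delta_\Sigma-\lambda)^{1/4}$. The analogue of the transformed parameter in [BH] is
$$\Theta(\lambda)=\lambda+\iota(\lambda)W(\lambda)\iota(\lambda). \tag{4.3}$$

**Proposition 4.2.** *For each fixed $\lambda$ the operator $W(\lambda)$ has order zero. The family $\Theta$ belongs to $\Psi^1_\lambda$ and satisfies $\Theta(\lambda)^*=\Theta(\bar\lambda)$. In the notation of Section 2,*
$$b(x,\xi)=\frac{2\,\Pi_x(\xi,\xi)}{|\xi|}.$$

*Proof.* The terms of order two in (4.3) cancel, so $\Theta\in\Psi_\lambda^1$. The symmetry follows from (4.1).

Now fix a large $\lambda$. In the rest of the proof, symbols are ordinary principal symbols. For $f\in C^\infty(\Sigma)$ solve
$$(P-\lambda)X=0,\quad X|_\Sigma=f\nu,\qquad\qquad (L-\lambda)k=0,\quad k|_\Sigma=fK,$$
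where the normal components of $K$ are zero. Since $(\delta^*X)^T=fK$, the identities (3.3) show that $h=\delta^*X-k$ lies in $\ker(T-\lambda)$. Writing $Ef=\Gamma_0h$, we also obtain
$$MEf=\Gamma_1h=-\tfrac\lambda2f\nu-(\operatorname{div}Gk)|_\Sigma . \tag{4.4}$$

Put $\eta=i\xi+|\xi|\nu$. On boundary values of solutions, $\nabla$ acts to leading order as multiplication by $\eta$. Hence $E$ has order one and symbol $\eta/2$. Its normal component $E_2$ is elliptic, with symbol $|\xi|/2$.

By (4.4), the product $ME$ has order one rather than two. Its symbol is
$$-iK\xi+\tfrac12(\operatorname{tr}K)\eta .$$
The symbol of $V$ is $(-i\xi^\top/|\xi|,\,1)$, and $WE_2=VME$ by (4.2). Therefore $WE_2$ has order one and symbol
$$-\frac{K(\xi,\xi)}{|\xi|}+(\operatorname{tr}K)|\xi|=\frac{\Pi(\xi,\xi)}{|\xi|}.$$
Thus $W$ has order zero and symbol $2\Pi(\xi,\xi)/|\xi|^2$. The formula for $b$ follows from (4.3) and (P4). ∎

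From now on $\Theta_0$ and the admissible sectors are those associated with (4.3).

**Lemma 4.3.** *The operator $\Theta_0$ has compact resolvent if and only if $\Pi$ is definite at every point.*

*Proof.* If $\Pi$ is definite everywhere, then $\Theta_0$ is elliptic and its domain is $H^1(\Sigma)$.

For the converse put $D=-\operatorname{div}_\Sigma(\Pi\nabla\,\cdot\,)$. The operator $\Theta_0-2(1-\Delta_\Sigma)^{-1/2}D$ is bounded. It therefore suffices to find smooth $f_t$ such that, as $t\to\infty$,
$$\|f_t\|\asymp1,\qquad f_t\rightharpoonup0,\qquad \|Df_t\|_{H^{-1}}=O(1).$$
We use coordinates centered at a point $x_0$ and a cutoff $\chi\neq0$ with small support. There are three cases.

(a) Suppose that $\Pi$ has eigenvalues of both signs at some $x_0$. Then there is $\xi_0$ with $\Pi(\xi_0,\xi_0)=0$ and $\Pi\xi_0\ne0$. The eikonal equation $\Pi(d\phi,d\phi)=0$ has a real local solution with $d\phi(x_0)=\xi_0$. For $f_t=\chi e^{it\phi}$ we get $Df_t=(t\chi_1+\chi_0)e^{it\phi}$ with fixed test functions $\chi_0,\chi_1$. This is bounded in $H^{-1}$ by integration by parts.

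(b) Suppose that $\Pi=0$ at some $x_0$. For $f_t=t^{n/2}\chi(tx)$ the field $\Pi\nabla f_t$ is bounded in $L^2$, which suffices.

(c) Otherwise $\Pi$ is semidefinite and nonzero everywhere, so its sign is locally constant. Choose $x_0$ and $\xi_0\ne0$ with $\Pi_{x_0}\xi_0=0$. Then $\Pi_x\xi_0=O(|x|)$ and $\Pi_x(\xi_0,\xi_0)=O(|x|^2)$. For $f_t=t^{n/4}\chi(\sqrt t\,x)e^{itx\cdot\xi_0}$ we get
$$Df_t=t^{1+n/4}\chi_t(\sqrt t\,x)e^{itx\cdot\xi_0},$$
with $\chi_t$ bounded in $C_c^\infty$. Two integrations by parts show that this is bounded in $H^{-1}$. ∎

## 5. The Einstein operator with Dirichlet boundary conditions

We now define $A$ and express its resolvent through $\Theta$. This gives the essential spectrum. We then apply Theorem 2.2 to obtain the determinant and the heat trace.

**Definition 5.1.** The Einstein operator with Dirichlet boundary conditions is $A=T\upharpoonright\ker\Gamma_1$.

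The operator $A$ is closed and densely defined. By Lemma 4.1, a tensor in $H^2$ belongs to $\operatorname{dom}A$ exactly when it satisfies (1.1).

**Theorem 5.2.** *All large $\lambda$ in an admissible sector belong to $\rho(A)$, and there $\|(A-\lambda)^{-1}\|=O(|\lambda|^{-1})$. The space $H^2\cap\operatorname{dom}A$ is a core, and $A$ is self-adjoint with respect to $[\cdot,\cdot]$.*

*Proof.* The solutions of $(T-\lambda)h=F$ are $h=R_0F+\gamma\varphi$ with $\varphi\in H^{-1/2}(\Sigma)$. Such an $h$ lies in $\operatorname{dom}A$ if and only if
$$M\varphi=\psi,\qquad \psi=-\Gamma_1R_0F\in H^{1/2}(\Sigma).$$
Write the normal component of $\varphi$ as $\iota f$ with $f\in L^2(\Sigma)$. By (4.2) and (4.3), the equation $M\varphi=\psi$ is equivalent to
$$\varphi=\begin{pmatrix}M_{11}^{-1}\psi_1\\0\end{pmatrix}+U\iota f,\qquad (\Theta-\lambda)f=\iota V\psi .$$
Since $\iota V\psi\in L^2(\Sigma)$, Lemma 2.1 gives exactly one solution. Hence
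$$(A-\lambda)^{-1}=R_1-(\gamma U\iota)\,(\Theta-\lambda)^{-1}\,(\iota V\Gamma_1R_0), \tag{5.1}$$
where
$$R_1=R_0-\gamma\operatorname{diag}(M_{11}^{-1},0)\,\Gamma_1R_0$$
maps $H^s(\Omega)$ to $H^{s+2}(\Omega)$ for $s\geq0$.

By (3.1) and (P2), the operators $\gamma U\iota$ and $\iota V\Gamma_1R_0$ are uniformly bounded between the $L^2$-spaces. The same estimates, together with $\|\cdot\|_{-1/2,\lambda}\le|\lambda|^{-1}\|\cdot\|_{3/2,\lambda}$, give $\|R_1\|=O(|\lambda|^{-1})$. Lemma 2.1 now yields the resolvent bound.

Lemma 2.1 with $s=2$ shows that, for large $\lambda$, the resolvent maps smooth tensors into $H^2$. Since smooth tensors are dense in $L^2$, the space $H^2\cap\operatorname{dom}A$ is a core. Hence $A$ is symmetric for $[\cdot,\cdot]$ by Lemma 4.1. As $\rho(A)$ contains a pair $\lambda,\bar\lambda$, the operator is self-adjoint for this form. ∎

**Theorem 5.3.** *One has $\sigma_{\rm ess}(A)=\sigma_{\rm ess}(\Theta_0)\subset\mathbb R$. This set is empty if and only if $\Pi$ is definite at every point. In that case the resolvent of $A$ belongs to the Schatten class $\mathfrak S_p$ for all $p>n$, and the root vectors of $A$ are smooth and complete.*

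*Proof.* Fix a large nonreal $\lambda$. Differentiate $W=VMU$. By (4.2) the terms with $U'$ and $V'$ vanish, so $W'=VM'U$. Then (4.1) and (4.3) give
$$-(\iota V\Gamma_1R_0)(\gamma U\iota)=-\iota W'\iota=1-\Theta'+\iota'W\iota+\iota W\iota'.$$
Since $W$ has order zero, the right side is the identity plus a compact operator.

For bounded operators $X,Y$, the operator $1-XY$ is Fredholm if and only if $1-YX$ is. The operator $R_1$ in (5.1) is compact. Hence $(A-\lambda)^{-1}$ and $(\Theta(\lambda)-\lambda)^{-1}$ have the same nonzero essential spectrum. By Lemma 2.1 the latter operator differs from $(\Theta_0-\lambda)^{-1}$ by a compact one. This proves the first claim, and Lemma 4.3 gives the second.

Let $\Pi$ be definite everywhere. Then $(\Theta-\lambda)^{-1}$ has order $-1$, so its singular values are $O(j^{-1/n})$. Those of $R_1$ are $O(j^{-2/d})$, and $2/d\ge1/n$. This gives the Schatten class statement. By (5.1) the resolvent maps $H^s$ to $H^{s+1}$, so root vectors are smooth.

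Completeness follows from [DS, Corollary XI.9.31]. That result applies to a densely defined operator whose resolvent is in $\mathfrak S_p$ and is polynomially bounded at infinity on rays which divide the plane into angles smaller than $\pi/p$. Theorem 5.2 provides such rays. ∎

**Proposition 5.4.** *Let $\Pi$ be definite at every point and let $N$ be large. In each admissible sector $\operatorname{Tr}(A-\lambda)^{-N}$ has an expansion of the form (2.3), with first term $(2\pi)^{-n}\int_{T^*\Sigma}(b-\lambda)^{-N}$.*

*Proof.* We move the trace to the boundary as in [BLL]. Formula (5.1) reads $(A-\lambda)^{-1}=R_0-\gamma M^{-1}\Gamma_1R_0$, where
$$M^{-1}=\operatorname{diag}(M_{11}^{-1},0)+U\iota(\Theta-\lambda)^{-1}\iota V .$$
For fixed $\lambda$, the $j$th derivative of $M^{-1}$ has order at most $-j$. Also $\gamma^{(i)}=i!\,R_0^i\gamma$ and $(\Gamma_1R_0)^{(k)}=k!\,\Gamma_1R_0^{k+1}$.

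Differentiate $N-1$ times, and regard the three factors as maps
$$L^2(\Omega)\to H^{1/2}(\Sigma)\to H^{-1/2}(\Sigma)\to L^2(\Omega).$$
In each term one factor carries at least $(N-1)/3$ derivatives and is therefore of trace class. Cyclicity and (4.1) give
$$(N-1)!\,\operatorname{Tr}\big((A-\lambda)^{-N}-R_0^N\big)=-\tau_N(M).$$

The matrix $M$ is the product of $\operatorname{diag}(M_{11},W)$ and two unipotent triangular matrices, on which $\tau_N$ vanishes. By (2.2) and (4.3),
$$\tau_N(M)=\tau_N(M_{11})-2\tau_N(\iota)+\tau_N(\Theta-\lambda).$$
The first two terms on the right are traces of families in $\Psi_\lambda^{-2N}$. By (P3) and (3.2), these terms and $\operatorname{Tr}R_0^N$ have expansions in integer powers of $(-\lambda)^{1/2}$, without logarithms. All three are $O(|\lambda|^{d/2-N})$, and $d/2\le n-\frac12$. Theorem 2.2 completes the proof. ∎

Let $\Pi$ be definite everywhere, and let $\lambda_j$ be the eigenvalues of $A$. Choose a nonreal $\omega$ with $|\omega|=1$ such that the ray $\omega(0,\infty)$ contains no eigenvalue. With powers cut along this ray, define
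$$\zeta_A(s)=\sum_{\lambda_j\ne0}\lambda_j^{-s},\qquad\operatorname{Re}s>n .$$
The series converges by Theorem 5.3.

**Theorem 5.5.** *If $\Pi$ is definite at every point, then $\zeta_A$ extends meromorphically to $\mathbb C$. Its poles are simple and lie in $\{n-j/2:j=0,1,\dots\}\setminus\{0\}$.*

*Proof.* Let $m_0$ be the algebraic multiplicity of the eigenvalue zero, and put
$$f(t)=\sum_{\lambda_j\ne0}(\lambda_j-\omega t)^{-N}.$$
By Lidskii's theorem, $f(t)=\operatorname{Tr}(A-\omega t)^{-N}-m_0(-\omega t)^{-N}$. Theorem 5.2 gives $|\lambda_j-\omega t|\ge c(|\lambda_j|+t)$. Hence the beta integral can be applied termwise, and for $n<\operatorname{Re}s<N$,
$$\zeta_A(s)=\frac{(-\omega)^{N-s}\,\Gamma(N)}{\Gamma(s)\Gamma(N-s)}\int_0^\infty t^{N-1-s}f(t)\,dt .$$

The integral over $(0,1)$ is holomorphic for $\operatorname{Re}s<N$. In the integral over $(1,\infty)$ we insert Proposition 5.4. The pure powers give simple poles at $s=n-j/2$. The logarithmic terms give double poles at $s=-1,-2,\dots$, and none at $s=0$. The simple zeros of $1/\Gamma(s)$ at $0,-1,-2,\dots$ yield the claim. ∎

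**Theorem 5.6.** *The following assertions hold.*

(i) *If $\Pi$ is positive definite everywhere, then $-A$ generates an analytic semigroup which is of trace class for $t>0$. The Weyl law (1.2) holds, and as $t\searrow0$,*
$$\operatorname{Tr}e^{-tA}\sim\sum_{j\ge0}c_jt^{-n+j/2}+\sum_{j\ge1}\tilde c_jt^j\log t,\qquad c_0=n!\,c_\Pi .$$

(ii) *If $\Pi$ is definite everywhere and negative on a component of $\Sigma$, then $A$ has real eigenvalues tending to $-\infty$.*

(iii) *If $\Pi$ is not positive definite everywhere, then $-A$ does not generate a strongly continuous semigroup which is compact for $t>0$.*

*Proof.* (i) All sectors are admissible. By Theorem 5.2, $-A$ generates an analytic semigroup and $\arg\lambda_j\to0$. Since $(2\pi)^{-n}\operatorname{vol}\{b\le t\}=c_\Pi t^n$, the first term in Proposition 5.4 equals
$$c_\Pi\,\frac{n!\,\Gamma(N-n)}{\Gamma(N)}\,(-\lambda)^{n-N}. \tag{5.2}$$

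As $j\to\infty$, the quotient $(\lambda_j+t)/(|\lambda_j|+t)$ tends to one uniformly in $t>0$. Hence $\sum_j(|\lambda_j|+t)^{-N}$ is asymptotic to (5.2) with $\lambda=-t$, as $t\to\infty$. The Hardy–Littlewood Tauberian theorem for the Stieltjes transform gives (1.2).

Let $\mathcal C$ be the suitably oriented boundary of $\{|\lambda|\le R\}\cup\{|\arg\lambda|\le\pi/4\}$, with $R$ large. Integration by parts in the Cauchy formula gives
$$e^{-tA}=\frac{(N-1)!}{2\pi i}\,t^{1-N}\int_{\mathcal C}e^{-t\lambda}(A-\lambda)^{-N}d\lambda .$$
The resolvent is bounded in $\mathfrak S_N$ along $\mathcal C$, by Theorems 5.2 and 5.3 and the resolvent identity. Thus the integral converges in trace norm.

Take the trace and insert the expansion. By Hankel's formula, $(-\lambda)^{\alpha-N}$ contributes $\Gamma(N)t^{-\alpha}/\Gamma(N-\alpha)$. The logarithmic terms are obtained by differentiating in $\alpha$. A remainder $O(|\lambda|^{\alpha-N})$ contributes $O(t^{-\alpha})$, as one sees by moving the contour to $t^{-1}\mathcal C$. This proves the expansion, and (5.2) gives $c_0$.

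(ii) For $\lambda\le\lambda_0$ the operators $\Theta(\lambda)$ form an analytic self-adjoint family with domain $H^1(\Sigma)$ and compact resolvent. Their eigenvalues form analytic branches $\mu_j(\lambda)$ [K, Theorem VII.3.9], and $|\mu_j'|\le\|\Theta'\|\le\frac12$.

Since $b$ takes negative values, there are branches with $\mu_j(\lambda_0)\to-\infty$. For these, $\mu_j(\lambda)-\lambda$ is negative at $\lambda_0$ when $j$ is large, and tends to $+\infty$ as $\lambda\to-\infty$. It therefore has a zero $z_j$, and
$$|z_j-\lambda_0|\ge\tfrac23|\mu_j(\lambda_0)-\lambda_0|\to\infty .$$
If $0\ne f\in\ker(\Theta(z_j)-z_j)$, then by (4.2) the tensor $\gamma U\iota f$, taken at $\lambda=z_j$, is an eigenvector of $A$ with eigenvalue $z_j$.

(iii) If such a semigroup existed, $A$ would have compact resolvent and spectrum in a right half-plane. This contradicts Theorem 5.3 or assertion (ii). ∎

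**Remark 5.7.** The eigenvalues of $\Pi$ are the sums of $n-1$ of the principal curvatures. Thus $\Pi>0$ for boundaries with $K>0$, including the Euclidean Schwarzschild metric in a spherical cavity, and also for flat $S^1\times B^3$. For a geodesic ball in a round sphere, the determinant exists unless the ball is a hemisphere, in which case there is essential spectrum. The heat trace exists only for balls smaller than a hemisphere.

**Remark 5.8.** For the unit ball in $\mathbb R^4$ we have $b=4|\xi|$ and $c_\Pi=1/192$. This agrees with the eigenvalue condition
$$J_k'(x)+\Big(\frac kx-\frac x2\Big)J_k(x)=0,\qquad\lambda=x^2,$$
in [EFKK], whose lowest root satisfies $\lambda\sim4k$ and has multiplicity $k^2$. Formula (2.7) shows that the regularity at zero found there does not depend on symmetry.
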